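\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Nc}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\sig}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\title[A short proof for KdV on the half-line at $H^{-3/4}$]
{A short proof of local well-posedness for the KdV equation
on the half-line in $H^{-\frac34}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
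\thanks{AMS Subject Classifications: 35Q53, 35G31, 35A01.}

\begin{abstract}
Cavalcante recently proved that the Korteweg--de Vries equation on the right
half-line is locally well-posed for initial data in $H^{-3/4}(\R^+)$ and
boundary data in $H^{1/12}(\R^+)$. The central step is a bound for a boundary
operator in the Besov--Bourgain space $X^{-3/4,1/2,1}$. We give a short proof
of the same theorem. It rests on the observation that this space contains the
ordinary Sobolev space $L^2_tH^{3/4}_x\cap H^1_tH^{-9/4}_x$, in which a
boundary operator can be estimated by Plancherel's theorem and a change of
scale. All time traces are obtained from a single embedding. As in the
original proof, the nonlinearity is handled by Kishimoto's estimates on the
line.
\end{abstract}

\maketitle

\section{Introduction}

A dispersive equation on a half-line is usually solved by adding a boundary
correction to a solution on the whole line. For rough data, most of the work
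lies in showing that the correction belongs to the space used on the line.

We consider the initial-boundary-value problem for the Korteweg--de Vries
(KdV) equation,
\begin{equation}\label{IBVP}
\begin{cases}
\pd_tu+\pd_x^3u+\pd_x(u^2)=0, & x>0,\ 0<t<T,\\
u(x,0)=u_0(x), & x>0,\\
u(0,t)=f(t), & 0<t<T,
\end{cases}
\end{equation}
with data
\begin{equation}\label{setting}
(u_0,f)\in H^{-3/4}(\R^+)\times H^{1/12}(\R^+).
\end{equation}
This is the case $s=-\frac34$ of the scale $H^s\times H^{(s+1)/3}$ suggested
by the local smoothing of the Airy group \cite{KPV}.

Bona, Sun and Zhang \cite{BSZ1} studied \eqref{IBVP} with the Laplace
transform, and Colliander and Kenig \cite{CK} with a forcing term placed at
the boundary. Both methods were later carried to the range $s>-\frac34$, by
Bona, Sun and Zhang \cite{BSZ2} and by Holmer \cite{Holmer} respectively. The
endpoint \eqref{setting} is due to Cavalcante \cite{Cav}.

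On the line, Kenig, Ponce and Vega \cite{KPV96} treated $s>-\frac34$ by a
bilinear estimate in the Bourgain spaces $X^{s,b}$. That estimate is false at
$s=-\frac34$ \cite{NTT}. Guo \cite{Guo} and Kishimoto \cite{Kishimoto}
recovered the endpoint in spaces with $b=\frac12$, an $\ell^1$ sum over dyadic
modulations, and a weaker norm at low frequency. Like \cite{Cav}, we work in
Kishimoto's space.

\subsection{Main result}

Kishimoto's space $X$ and its restriction $X_T$ to $|t|\le T$ are recalled in
Section \ref{sec:spaces}. The notion of solution is that of
\cite[Definition 1.1]{Cav}.

\begin{definition}\label{def:solution}
A \emph{distributional solution} of \eqref{IBVP}--\eqref{setting} on $[0,T]$
is a function $u$ on $\R\times[-T,T]$ such that
\begin{enumerate}
\item[(a)] $u\in X_T$;
\item[(b)] $\pd_tu+\pd_x^3u+\pd_x(u^2)=0$ in $\mathcal D'(\R^+\times(0,T))$;
\item[(c)] $u\in C([-T,T];H^{-3/4}(\R))$, with $u(\cdot,0)=u_0$ on $\R^+$;
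\item[(d)] $u\in C(\R_x;H^{1/12}(0,T))$, with $u(0,\cdot)=f$ on $(0,T)$.
\end{enumerate}
\end{definition}

We shall see that elements of $X$ are locally square integrable, so $u^2$ in
(b) is the pointwise square. Our purpose is to give a short proof of the
following result.

\begin{theorem}[Cavalcante]\label{thm:main}
For every $R>0$ there is $T=T(R)>0$ such that \eqref{IBVP} has a
distributional solution $u$ on $[0,T]$ for all data in the ball
$$\|u_0\|_{H^{-3/4}(\R^+)}+\|f\|_{H^{1/12}(\R^+)}<R .$$
On this ball, $(u_0,f)\mapsto u$ is Lipschitz and analytic with values in
$$X_T\cap C([-T,T];H^{-3/4}(\R))\cap C(\R_x;H^{1/12}(0,T)).$$
\end{theorem}

Taking $R=1+\|u_0\|+\|f\|$ gives \cite[Theorem 1.2]{Cav}. As there, the
solution is the unique fixed point of a contraction, and no stronger
uniqueness is asserted.

\subsection{Strategy and the summation at $b=\frac12$}

We need a solution $w$ of the Airy equation on $x>0$, with zero initial value
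and a given boundary value $h\in H^{1/12}$, which extends to an element of
$X^{-3/4,1/2,1}$. In \cite{Cav} the extension has a rational symbol, which is
estimated on each dyadic block in spatial frequency, temporal frequency and
modulation. These bounds are then summed.

This analysis can be avoided, because $w$ is not a dispersive wave. Its
component of temporal frequency $\tau$ is a layer of width $|\tau|^{-1/3}$.
For this reason $w\in L^2_tH^{3/4}_x$ locally in time, which is the boundary
smoothing found in \cite{BSZ2}. The equation then gives
$\pd_tw=-\pd_x^3w\in L^2_tH^{-9/4}_x$. These two facts already imply the
$\ell^1$ summability, because
\begin{equation}\label{eq:intro1}
W:=L^2_tH^{3/4}_x\cap H^1_tH^{-9/4}_x\into X^{-\frac34,\frac12,1}.
\end{equation}
This embedding is an elementary comparison of weights (Lemma \ref{lem:W}). Any
extension to $x<0$ that preserves the two Sobolev bounds will therefore do.

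The second ingredient is the embedding
\begin{equation}\label{eq:intro2}
X\into C(\R_x;H^{1/12}(\R_t))
\end{equation}
of Lemma \ref{lem:trace}. It replaces separate trace estimates for the free
evolution, the Duhamel term and the boundary operator. Section
\ref{sec:proof} contains the contraction and the passage to large data. The
only results on KdV that we use are Kishimoto's estimates on the line
(Proposition \ref{prop:K}).

\section{Notation and function spaces}\label{sec:spaces}

\subsection{Fourier transforms and Sobolev spaces}
We put $\widehat u(\xi,\tau)=\iint e^{-i(x\xi+t\tau)}u\,dx\,dt$, with the same
sign convention in one variable, and $\F_t$ is the transform in $t$ alone.
Throughout, $\lan y\ran=(1+|y|^2)^{1/2}$ and $\sig=\tau-\xi^3$. Functions may
be complex valued. The space $C(I;H)$ consists of bounded continuous functions
and carries the supremum norm.

For an open interval $I$, $H^s(I)$ is the space of restrictions to $I$ of
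elements of $H^s(\R)$, with the quotient norm. Since $H^s(\R)$ is a Hilbert
space, the extension of least norm is a linear isometry $H^s(I)\to H^s(\R)$.
We use two classical facts.
\begin{enumerate}
\item[(i)] Extension by zero is bounded from $H^\alpha(0,1)$ to $H^\alpha(\R)$
if $0\le\alpha<\frac12$ \cite[Chapter 1, Theorem 11.4]{LM}.
\item[(ii)] (Paley--Wiener) A function $g\in L^2(\R)$ vanishes for $t<0$ if
and only if $\widehat g$ belongs to the Hardy space $H^2$ of the lower
half-plane \cite[Chapter 19]{Rudin}.
\end{enumerate}

\subsection{Bourgain and Besov--Bourgain spaces}
For integers $j,k\ge0$ let $A_j=\{2^j\le\lan\xi\ran<2^{j+1}\}$ and
$B_k=\{2^k\le\lan\sig\ran<2^{k+1}\}$. Set
$\|u\|_{X^{s,b}}=\|\lan\xi\ran^s\lan\sig\ran^b\widehat u\|_{L^2}$ and
$$\|u\|_{X^{s,b,1}}^2=\sum_{j\ge0}\Big(\sum_{k\ge0}
\|\lan\xi\ran^s\lan\sig\ran^b\widehat u\|_{L^2(A_j\cap B_k)}\Big)^2 .$$
With $D=\{|\xi|\le1,\ |\tau|\ge|\xi|^{-3}\}$, the norms of \cite{Kishimoto}
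are
\begin{align*}
\|u\|_X&=\|\F^{-1}[\mathbf 1_{\R^2\setminus D}\widehat u]\|_{X^{-\frac34,\frac12,1}}
+\|\F^{-1}[\mathbf 1_D\widehat u]\|_{X^{-\frac34,\frac12}},\\
\|u\|_Y&=\|\lan\xi\ran^{-3/4}\widehat u\|_{L^2_\xi L^1_\tau},\\
\|G\|_{\Nc}&=\|\F^{-1}[\lan\sig\ran^{-1}\widehat G]\|_X
+\|\F^{-1}[\lan\sig\ran^{-1}\widehat G]\|_Y .
\end{align*}
Truncating and smoothing the Fourier transform shows that $\mathcal S(\R^2)$
is dense in these spaces. The definitions and the Cauchy--Schwarz inequality
give
\begin{equation}\label{eq:basic}
\begin{gathered}
X^{-\frac34,\frac12,1}\into X\into X^{-\frac34,\frac12},\qquad
L^2(\R^2)\into X^{-\frac34,-\frac12,1}\into\Nc,\\
X^{-\frac34,\frac12,1}\into Y\into C(\R_t;H^{-3/4}(\R)).
\end{gathered}
\end{equation}
The space $X_T$ consists of the restrictions of elements of $X$ to $|t|\le T$,
with the quotient norm. We shall iterate in the Banach space
$$Z_T:=X_T\cap C([-T,T];H^{-3/4}(\R)).$$

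\subsection{Kishimoto's estimates}
Write
$$\Uc(\phi,G)(t)=e^{-t\pd_x^3}\phi+\int_0^te^{-(t-t')\pd_x^3}G(t')\,dt' .$$

\begin{proposition}[{\cite[Proposition 1.1 and Lemma 4.1]{Kishimoto}}]
\label{prop:K}
For Schwartz functions $u,v,\phi,G$ and $0<T\le1$,
\begin{align}
\|\pd_x(uv)\|_{\Nc}&\lesssim\|u\|_X\|v\|_X,\label{eq:bil}\\
\|\Uc(\phi,G)\|_{Z_T}&\lesssim\|\phi\|_{H^{-3/4}(\R)}+\|G\|_{\Nc}.\label{eq:lin}
\end{align}
\end{proposition}

By density, $\Uc$ extends to a bounded map $H^{-3/4}(\R)\times\Nc\to Z_T$, and
$z=\Uc(\phi,G)$ solves
\begin{equation}\label{eq:cauchy}
(\pd_t+\pd_x^3)z=G\quad\text{on }\R\times(-T,T),\qquad z(\cdot,0)=\phi .
\end{equation}
Taking the Fourier transform in $x$ shows that \eqref{eq:cauchy} has no other
solution in $C([-T,T];H^{-3/4}(\R))$. In particular, $z$ depends on $G$ only
through its restriction to $|t|<T$.

\section{Time traces at $b=\frac12$}\label{sec:trace}

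The treatment of the region $\Omega$ below follows that of the main part of
the Duhamel integral in \cite[Lemma 3.1]{Cav}. We apply it to an arbitrary
element of $X$, so the Duhamel integral never has to be decomposed.

\begin{lemma}\label{lem:trace}
We have
$\|\lan\tau\ran^{1/12}\widehat u\|_{L^2_\tau L^1_\xi}\lesssim\|u\|_X$.
Consequently \eqref{eq:intro2} holds, and $X_T\into C(\R_x;H^{1/12}(0,T))$.
\end{lemma}

\begin{proof}
Let $\Omega=\{|\xi|>1,\ |\sig|\le\frac12|\xi|^3\}$. Outside $\Omega$ we have
$|\xi|^3\le2\lan\sig\ran$, and so
$\lan\tau\ran+\lan\xi\ran^3\lesssim\lan\sig\ran$. Splitting the integral at
$|\xi|=\lan\tau\ran^{1/3}$, we find
$$\int_\R\frac{\lan\xi\ran^{3/2}}{\lan\tau\ran+\lan\xi\ran^3}\,d\xi
\lesssim\lan\tau\ran^{-1/6}.$$
By Cauchy--Schwarz in $\xi$, the complement of $\Omega$ thus contributes at
most $C\|u\|_{X^{-3/4,1/2}}$.

On $\Omega\cap A_j$ we have $\lan\tau\ran\sim2^{3j}$ and
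$|\pd_\xi\sig|=3\xi^2\sim2^{2j}$. As $\sig$ is monotone in $\xi$, the section
of $\Omega\cap A_j\cap B_k$ at fixed $\tau$ has measure $\lesssim2^{k-2j}$.
Let $F_j(\tau)=\lan\tau\ran^{1/12}\int\mathbf 1_{\Omega\cap A_j}
|\widehat u|\,d\xi$. Cauchy--Schwarz on each section gives
$$\|F_j\|_{L^2}\lesssim\sum_{k\ge0}2^{-3j/4}\,2^{k/2}\,
\|\widehat u\|_{L^2(\Omega\cap A_j\cap B_k)} .$$
The supports of the $F_j$ have bounded overlap, and $\Omega$ does not meet
$D$. Hence
$\|\sum_jF_j\|_{L^2}^2\lesssim\sum_j\|F_j\|_{L^2}^2\lesssim\|u\|_X^2$, which
proves the estimate. The embeddings follow from
$\F_tu(x,\tau)=\frac1{2\pi}\int e^{ix\xi}\widehat u(\xi,\tau)\,d\xi$ and
dominated convergence.
\end{proof}

\begin{remark}\label{rem:product}
By Lemma \ref{lem:trace}, the pointwise product is continuous from $X\times X$
to $L^\infty_xL^1_t$. So \eqref{eq:bil} extends to all $u,v\in X$, with $uv$
the pointwise product. For $u,v\in X_T$ and $T\le1$, we may then define
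$\Uc(\phi,\pd_x(uv))\in Z_T$ using any extensions of $u,v$ in $X$, and the
result does not depend on the choice.
\end{remark}

\section{A boundary operator at the endpoint $b=\frac12$}\label{sec:L}

\subsection{Reduction to a Sobolev estimate}
The space $W$ in \eqref{eq:intro1} is of a type familiar from parabolic
problems \cite[Chapter 1]{LM}. We give it the equivalent norm
$$\|w\|_W=\|m\,\widehat w\|_{L^2},\qquad
m(\xi,\tau)=\lan\xi\ran^{3/4}+\lan\tau\ran\lan\xi\ran^{-9/4}.$$
By the Leibniz rule, multiplication by a function in $C_c^\infty(\R_t)$ is
bounded on $W$.

\begin{lemma}\label{lem:W}
We have $W\into X^{-\frac34,\frac12,1}$. Consequently, restriction to
$|t|\le T$ is bounded from $W$ to $Z_T$.
\end{lemma}

\begin{proof}
The quantity $\lan\xi\ran^3+\lan\tau\ran$ dominates both $\lan\xi\ran^3$ and
$\lan\sig\ran$. On $A_j\cap B_k$, therefore,
$$\frac{\lan\xi\ran^{-3/4}\lan\sig\ran^{1/2}}{m}
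=\frac{\lan\xi\ran^{3/2}\lan\sig\ran^{1/2}}{\lan\xi\ran^3+\lan\tau\ran}
\le\frac{4\cdot2^{(3j+k)/2}}{\max(2^{3j},2^k)}=4\cdot2^{-|k-3j|/2}.$$
By Cauchy--Schwarz in $k$,
$$\sum_{k\ge0}\|\lan\xi\ran^{-3/4}\lan\sig\ran^{1/2}\widehat w\|_{L^2(A_j\cap B_k)}
\lesssim\|m\,\widehat w\|_{L^2(A_j)} .$$
Square and sum in $j$. The last assertion follows from \eqref{eq:basic}.
\end{proof}

\subsection{Definition}
Let $\ka=\ka(\tau)=(1+i\tau)^{1/3}$, with the principal branch. For real
$\tau$,
$$|\ka|=\lan\tau\ran^{1/3}\ge1,\qquad|\arg\ka|<\tfrac\pi6 .$$
Fix real functions $\chi\in C^\infty(\R)$ and $\psi\in C_c^\infty(\R)$, with
$\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[0,\infty)$, and $\psi=1$ on
$[-1,1]$. Put
$$\Phi(x,\tau)=\chi(|\ka|x)\,e^{-\ka x},\qquad
E(x,\tau)=-\ka^{-3}\,\pd_x^3\Phi(x,\tau).$$
Both functions equal $e^{-\ka x}$ for $x\ge0$. We use $E$ because, being a
third derivative, it also scales correctly in Sobolev norms of negative order.

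\begin{definition}\label{def:L}
For $h\in H^{1/12}(0,1)$, let $g$ be the extension of $e^{-t}h(t)$ by zero.
Define $w$ and $\Lc h$ by
$$\F_tw(x,\tau)=\widehat g(\tau)E(x,\tau),\qquad
\Lc h(x,t)=\psi(t)\,e^t\,w(x,t).$$
\end{definition}

For $x\ge0$ and $|t|\le1$ this is the Laplace transform solution of
\cite{BSZ1}. The inversion is performed on the line $1+i\R$, so low
frequencies need no separate treatment.

\subsection{Properties}

\begin{proposition}\label{prop:L}
The operator $\Lc$ is bounded from $H^{1/12}(0,1)$ to $W$. Moreover:
\begin{enumerate}
\item[(a)] $(\pd_t+\pd_x^3)\Lc h=0$ in $\mathcal D'(\R^+\times(-1,1))$;
\item[(b)] $\Lc h(0,\cdot)=h$ on $(0,1)$;
\item[(c)] $\Lc h(\cdot,0)=0$ on $\R^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $y\mapsto\chi(y)\exp(-e^{i\theta}y)$, $|\theta|\le\frac\pi6$,
form a bounded subset of $\mathcal S(\R)$, and $\Phi(x,\tau)$ is one of them
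evaluated at $y=|\ka|x$. Since $|\ka|\ge1$, a change of scale gives
$\|\Phi(\cdot,\tau)\|_{H^a}\lesssim|\ka|^{a-1/2}$ for each $a\ge0$. Hence, for
each $r\ge-3$,
$$\|E(\cdot,\tau)\|_{H^r}\le|\ka|^{-3}\|\Phi(\cdot,\tau)\|_{H^{r+3}}
\lesssim|\ka|^{r-1/2}.$$
Taking $r=\frac34$ and $r=-\frac94$, and using $\lan\tau\ran=|\ka|^3$, we get
$$\|E(\cdot,\tau)\|_{H^{3/4}}+\lan\tau\ran\|E(\cdot,\tau)\|_{H^{-9/4}}
\lesssim|\ka|^{1/4}=\lan\tau\ran^{1/12}.$$
Plancherel's theorem and fact (i) of Section \ref{sec:spaces} now give
$$\|\Lc h\|_W\lesssim\|w\|_W\lesssim\|g\|_{H^{1/12}(\R)}
\lesssim\|h\|_{H^{1/12}(0,1)} .$$
By Lemmas \ref{lem:W} and \ref{lem:trace}, the traces in (b) and (c) exist.
The rest of the proof uses only the formula
\begin{equation}\label{eq:right}
\F_tw(x,\tau)=\widehat g(\tau)\,e^{-\ka(\tau)x},\qquad x\ge0 .
\end{equation}

(a) Since $\ka^3=1+i\tau$, we have $(1+\pd_t+\pd_x^3)w=0$ for $x>0$. This says
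that $(\pd_t+\pd_x^3)(e^tw)=0$ there.

(b) By \eqref{eq:right} and dominated convergence, $w(x,\cdot)\to g$ in
$L^2(\R)$ as $x\downarrow0$. Thus $\Lc h(0,t)=e^tg(t)=h(t)$ on $(0,1)$.

(c) If $\operatorname{Im}\tau\le0$, then $\operatorname{Re}(1+i\tau)\ge1$. So
for $x\ge0$ the function $e^{-\ka(\tau)x}$ is holomorphic near the closed
lower half-plane and has modulus at most $1$ on it. Multiplication by it
preserves the Hardy space. Since $g$ vanishes for $t<0$, fact (ii) shows that
$w=0$ for $x>0$, $t<0$. As $\Lc h\in C(\R_t;H^{-3/4}(\R))$, we may let
$t\uparrow0$.
\end{proof}

\begin{remark}[Comparison with earlier operators]
A cutoff at the scale of the layer was used by Erdo\u gan and Tzirakis
\cite{ET} for the Schr\"odinger equation. The need for cancellation at $\xi=0$
at low regularity is also known. It is supplied by fractional derivatives in
\cite{Holmer}, by reflections in \cite{BSZ2}, and by prescribed vanishing
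moments in \cite{Cav}; here it comes from $\pd_x^3$. Lemma \ref{lem:W} is a
frequency-localized form of the standard inequality
$\|g\|^2_{B^{1/2}_{2,1}}\lesssim\|g\|_{L^2}\|g\|_{H^1}$.

What shortens the proof is the passage through $W$. It removes the pointwise
kernel bounds and the dyadic case analysis of \cite[Section 4]{Cav}, and with
them the matching polynomial and the residue computations. Unlike the operator
of \cite{Cav}, ours need not vanish in the quadrant $x<0$, $t\le0$.
Definition \ref{def:solution} does not require this.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:trace}, the target space in the theorem is $Z_T$, with an
equivalent norm.

\subsection{Small data}\label{sec:small}
Let $d=(\phi,q)\in H^{-3/4}(\R)\times H^{1/12}(\R)$, and let $\|d\|$ be the
sum of the two norms. For $v\in Z_1$ set
\begin{equation}\label{eq:scheme}
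z=\Uc\big(\phi,-\pd_x(v^2)\big),\qquad
h=\big(q-z(0,\cdot)\big)\big|_{(0,1)},\qquad
\Lambda v=z+\Lc h .
\end{equation}
Proposition \ref{prop:K} and Remark \ref{rem:product} control $z$ in $Z_1$.
Lemma \ref{lem:trace} then controls $h$ in $H^{1/12}(0,1)$, and Proposition
\ref{prop:L} with Lemma \ref{lem:W} controls $\Lc h$ in $Z_1$. Thus
$\Lambda v=\Lambda_1d+\Lambda_2(v,v)$, where $\Lambda_1$ is linear,
$\Lambda_2$ is bilinear, and
$$\|\Lambda_1d\|_{Z_1}\le C\|d\|,\qquad
\|\Lambda_2(v,v')\|_{Z_1}\le C\|v\|_{Z_1}\|v'\|_{Z_1}.$$

Let $\ve=(8C^2)^{-1}$ and $\|d\|<\ve$. Then $\Lambda$ preserves the ball
$\|v\|_{Z_1}\le(4C)^{-1}$ and has Lipschitz constant at most $\frac12$ on it.
Its fixed point $v=v(d)$ satisfies $\|v(d)-v(d')\|_{Z_1}\le2C\|d-d'\|$. The
iterates $\Lambda^n0$ are continuous polynomials in $d$ which converge
uniformly on the complex ball $\|d\|<\ve$, so $v(d)$ is analytic. By
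\eqref{eq:cauchy} and Proposition \ref{prop:L}(a)--(c), $v=z+\Lc h$ satisfies
\begin{equation}\label{eq:v}
\begin{gathered}
\pd_tv+\pd_x^3v+\pd_x(v^2)=0\ \text{ on }\R^+\times(0,1),\\
v(\cdot,0)=\phi\ \text{ on }\R^+,\qquad v(0,\cdot)=q\ \text{ on }(0,1).
\end{gathered}
\end{equation}

\subsection{Large data}
For $\mu\ge1$, the equation is invariant under
$Sv(x,t)=\mu^2v(\mu x,\mu^3t)$. On the Fourier side, $S$ changes
$\lan\xi\ran$, $\lan\tau\ran$ and $\lan\sig\ran$ by factors between $1$ and
$\mu^3$, and so shifts the indices $j,k$ by bounded amounts. It is therefore
bounded on $W$ and on each $X^{s,b,1}$. However, it moves part of $D$ into the
region where $X$ requires an $\ell^1$ sum. The next lemma ensures that the
rescaled solution still lies in $X_T$.

\begin{lemma}\label{lem:scale}
For $v_1,v_2\in X$ we have
$\|\pd_x(Sv_1\,Sv_2)\|_{\Nc}\le C_\mu\|v_1\|_X\|v_2\|_X$.
\end{lemma}

\begin{proof}
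By density and Remark \ref{rem:product}, we may take
$v_1,v_2\in\mathcal S(\R^2)$. Let $P$ be the Fourier projection onto
$|\xi|\le\mu$, and let $Q=1-P$. The function $QSv$ depends only on
$\mathbf 1_{|\xi|>1}\widehat v$. On $|\xi|>1$, the norms of $X$ and $\Nc$ are
equivalent to those of $X^{-3/4,1/2,1}$ and $X^{-3/4,-1/2,1}$. So $QS$ is
bounded on $X$ and on $\Nc$. With $u_i=Sv_i$, write
$$\pd_x(u_1u_2)=\mu^3QS\,\pd_x(v_1v_2)+P\pd_x(Qu_1\cdot Qu_2)
+P\pd_x(Pu_1\cdot u_2+Qu_1\cdot Pu_2).$$
The first two terms are controlled by \eqref{eq:bil}.

The last term is unchanged if each $u_i$ is projected onto $|\xi|\le2\mu$.
Since $\lan\sig\ran\sim\lan\tau\ran$ for bounded $\xi$, each factor coming
from $u_i$ then has norm at most $C_\mu\|v_i\|_{X^{-3/4,1/2}}$ in
$H^{1/2}(\R^2)\into L^4(\R^2)$. As $P\pd_x$ is bounded on $L^2(\R^2)$, this
term is controlled in $L^2(\R^2)\into\Nc$.
\end{proof}

Given $R>0$, let $\mu=\max\{1,(R/\ve)^2\}$ and $T=\mu^{-3}$. For $(u_0,f)$ in
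the ball of radius $R$, let $\tilde u_0$ and $\tilde f$ be the extensions of
least norm, and put
$$\phi(x)=\mu^{-2}\tilde u_0(x/\mu),\qquad q(t)=\mu^{-2}\tilde f(t/\mu^3).$$
Then $\|\phi\|_{H^{-3/4}}\le\mu^{-3/4}\|\tilde u_0\|_{H^{-3/4}}$ and
$\|q\|_{H^{1/12}}\le\mu^{-1/2}\|\tilde f\|_{H^{1/12}}$. Thus $d=(\phi,q)$ is a
bounded linear function of $(u_0,f)$, and $\|d\|<\ve$.

Let $v=z+\Lc h$ be the fixed point of Section \ref{sec:small}, and define
$u=Sv$ on $\R\times[-T,T]$. The function $Sz$ belongs to
$C([-T,T];H^{-3/4}(\R))$ and solves \eqref{eq:cauchy} with initial value
$\tilde u_0$ and forcing $-\pd_x((S\tilde v)^2)$, where $\tilde v\in X$ is any
extension of $v$. This forcing lies in $\Nc$ by Lemma \ref{lem:scale}, so
uniqueness for \eqref{eq:cauchy} gives
$$u=\Uc\big(\tilde u_0,-\pd_x((S\tilde v)^2)\big)+S\Lc h .$$
We estimate the first term by \eqref{eq:lin} and Lemma \ref{lem:scale}, and
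the second by Proposition \ref{prop:L}, the boundedness of $S$ on $W$, and
Lemma \ref{lem:W}. In view of \eqref{eq:scheme}, $u$ is the sum of a bounded
linear function of $(u_0,f)$ and a bounded quadratic function of $v\in Z_1$,
both with values in $Z_T$. Since $v$ is a bounded, Lipschitz and analytic
function of the data, so is $u\in Z_T$.

Finally, rescaling \eqref{eq:v} gives the equation on $\R^+\times(0,T)$,
together with $u(\cdot,0)=u_0$ on $\R^+$ and $u(0,\cdot)=f$ on $(0,T)$. Hence
$u$ satisfies Definition \ref{def:solution}, and Theorem \ref{thm:main} is
proved. \qed

\begin{remark}
Real data give a real solution. Indeed, $E(x,-\tau)=\overline{E(x,\tau)}$, so
$\Lc$ preserves real functions, as does every other step of the construction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSZ1} J. L. Bona, S. M. Sun and B.-Y. Zhang, \emph{A non-homogeneous
boundary-value problem for the Korteweg--de Vries equation in a quarter
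plane}, Trans. Amer. Math. Soc. \textbf{354} (2002), 427--490.

\bibitem{BSZ2} J. L. Bona, S. M. Sun and B.-Y. Zhang, \emph{Boundary smoothing
properties of the Korteweg--de Vries equation in a quarter plane and
applications}, Dyn. Partial Differ. Equ. \textbf{3} (2006), 1--69.

\bibitem{Cav} M. Cavalcante, \emph{Local well-posedness for the KdV equation
on the half-line at the critical regularity $H^{-\frac34}$},
arXiv:2609.28009 (2026).

\bibitem{CK} J. E. Colliander and C. E. Kenig, \emph{The generalized
Korteweg--de Vries equation on the half line}, Comm. Partial Differential
Equations \textbf{27} (2002), 2187--2266.

\bibitem{ET} M. B. Erdo\u gan and N. Tzirakis, \emph{Regularity properties of
the cubic nonlinear Schr\"odinger equation on the half line}, J. Funct. Anal.
\textbf{271} (2016), 2539--2568.

\bibitem{Guo} Z. Guo, \emph{Global well-posedness of Korteweg--de Vries
equation in $H^{-3/4}(\R)$}, J. Math. Pures Appl. \textbf{91} (2009),
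583--597.

\bibitem{Holmer} J. Holmer, \emph{The initial-boundary value problem for the
Korteweg--de Vries equation}, Comm. Partial Differential Equations
\textbf{31} (2006), 1151--1190.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals
and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40}
(1991), 33--69.

\bibitem{KPV96} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate
with applications to the KdV equation}, J. Amer. Math. Soc. \textbf{9} (1996),
573--603.

\bibitem{Kishimoto} N. Kishimoto, \emph{Well-posedness of the Cauchy problem
for the Korteweg--de Vries equation at the critical regularity}, Differential
Integral Equations \textbf{22} (2009), 447--464.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value
problems and applications, Vol.~I}, Springer, 1972.

\bibitem{NTT} K. Nakanishi, H. Takaoka and Y. Tsutsumi, \emph{Counterexamples
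to bilinear estimates related with the KdV equation and the nonlinear
Schr\"odinger equation}, Methods Appl. Anal. \textbf{8} (2001), 569--578.

\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed.,
McGraw-Hill, 1987.

\end{thebibliography}
\end{document}
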